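\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Dynamic Data Structure for Logically Defined Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a dynamic data structure for graphs of bounded tree-depth, and more generally for relational structures of bounded shrub-depth, in which an update is described by logical formulas and may change the whole graph at once.

Every fixed update definable in counting monadic second-order logic with vertex parameters takes amortized time $O(\alpha(n))$, where $\alpha$ is the inverse Ackermann function. The answers to definable queries can be tested, counted, and listed with constant delay.

Both the running time and the range of graph classes are best possible. On every hereditary class of graphs, the cost of definable updates is constant, or $\Theta(\alpha(n))$, or (under the non-uniform Strong Exponential Time Hypothesis) at least $n^{1-o(1)}$. We determine which classes fall into each case.
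\end{abstract}

The tree-depth of a graph~\cite{NO} is the least number of levels of a rooted forest on its vertices such that every edge of the graph joins a vertex to one of its ancestors. Shrub-depth~\cite{GHNOO} carries this notion over to dense graphs, and its definition makes sense for any relational structure $A$. Take a rooted tree whose leaves are the elements of $A$ and all lie at depth $d$, and color the leaves with $m$ colors. The \emph{level} $\ell(x,y)$ of two elements is the depth of their lowest common ancestor. The colored tree is a \emph{$(d,m)$-model} of $A$ if the membership of a tuple $(x_1,\dots,x_r)$ in each relation depends only on the colors of the $x_i$ and on the levels $\ell(x_i,x_j)$. A class has \emph{bounded shrub-depth} if for some $d$ and $m$ all its members have $(d,m)$-models.

Bounded tree-depth implies bounded shrub-depth, which implies bounded rank-width. For classes closed under subgraphs, the first two conditions are equivalent. We need one more notion. A $(2,m)$-model is \emph{narrow} if every node of depth one has at most $m$ children, and a class is \emph{cellular} if for some $m$ all its members have narrow $(2,m)$-models. Classes with bounded vertex cover number or bounded neighborhood diversity are cellular. Star forests have tree-depth two and are not cellular.

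Such parameters are the basis of algorithmic meta-theorems. Courcelle~\cite{Cou} proved that properties expressible in monadic second-order logic (MSO), even with modular counting (CMSO), are decidable in linear time on graphs of bounded tree-width. More restrictive parameters allow a simpler method, which deletes repeated parts of the graph until only a kernel of constant size remains. This was done by Lampis~\cite{Lam} for vertex cover and by Gajarsk\'y and Hlin\v{e}n\'y~\cite{GH} for tree-depth and shrub-depth.

Dvo\v{r}\'ak, Kupec and T\r{u}ma~\cite{DKT} made this method dynamic. They maintain an MSO property of a graph of bounded tree-depth in constant time per edge insertion or deletion, and Chen et al.~\cite{Chen} improved the dependence on the tree-depth. The same task can be solved in logarithmic amortized time for bounded tree-width~\cite{Kor}, and in subpolynomial amortized time for bounded rank-width~\cite{KS}.

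Many natural operations change more than one edge. Contracting an edge or complementing the neighborhood of a vertex may affect most of the graph. So may an instruction such as ``in every component of $G-a$, join all red vertices to all blue ones''. Schwentick, Vortmeier and Zeume~\cite{SVZ} formalized such operations as updates defined by formulas with parameters, and studied them in descriptive complexity. As for running time, the closest result is that of Korhonen and Soko{\l}owski~\cite{KS}, who redefine the edges inside an explicitly listed set $X$ by a CMSO formula in time $|X|\cdot n^{o(1)}$. To our knowledge, no meta-theorem so far handles general definable updates in time sublinear in the number of affected vertices.

Our main result shows that on bounded shrub-depth the extent of an update does not matter. Update rules are defined formally in Section~\ref{sec-prelim}.

\begin{theorem}\label{thm-main}
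Fix a finite relational signature, integers $d,m\ge1$, and a finite set of update rules and queries written in CMSO. There is a deterministic data structure that represents an initially empty structure $A$ with a $(d,m)$-model and supports these operations:
\begin{itemize}
\item update: apply a rule with given parameters, or report that the result would have no $(d,m)$-model,
\item test: decide whether a given tuple satisfies a query,
\item count or list the tuples that satisfy a query.
\end{itemize}
If $A$ never has more than $n$ elements, then updates and tests take amortized time $O(\alpha(n))$ and the space is $O(n)$. Counting, and in particular checking a sentence, takes constant time. Listing has constant delay.
\end{theorem}

The hidden constants are computable, but very large. On graphs of bounded tree-depth the formulas may also quantify over sets of edges, as this adds no expressive power to MSO~\cite{EGT}. Our bound is amortized, and for single edges it does not improve on~\cite{DKT,Chen}. For general rules, however, it is optimal, as the following classification shows.

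\begin{theorem}\label{thm-tri}
Let $\mathcal C$ be a class of graphs closed under induced subgraphs. Consider maintaining a graph with a fixed number of unary predicates under fixed CMSO rules and queries, with the promise that the graph stays in $\mathcal C$.
\begin{enumerate}
\item If $\mathcal C$ is cellular, then updates and tests are possible in amortized time $O(1)$.
\item If $\mathcal C$ has bounded shrub-depth and is not cellular, then they are possible in amortized time $O(\alpha(n))$. For some first-order rule and query, amortized time $\Omega(\alpha(n))$ is necessary in the cell-probe model with words of $O(\log n)$ bits.
\item If $\mathcal C$ has unbounded shrub-depth, then for some first-order rule and sentence, no data structure with polynomial initialization time achieves amortized time $O(n^{1-\varepsilon})$ for any $\varepsilon>0$, unless the non-uniform Strong Exponential Time Hypothesis fails.
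\end{enumerate}
\end{theorem}

Thus paths, which admit logarithmic edge updates, already need almost linear time for definable updates under this hypothesis. The same three-way division is known from the enumeration of hereditary classes and $\omega$-categorical structures~\cite{BBW,BBH}.

The idea of the data structure is to separate the elements from the relations. The elements are stored in nested sets that follow a \emph{shape} of constant size, and the relations are read off a table indexed by the shape. Once its parameters have been singled out, an update changes only the table. Singling out the parameters enlarges the shape, so we shrink it again by four local transformations, as in graph reduction algorithms~\cite{ACPS}. A transformation may take linear time, but it decreases a potential accordingly. The main work is to prove that a shape to which no transformation applies has bounded size. Shapes are a finite counterpart of Lachlan's decompositions of infinite structures~\cite{Lac}, whose relation to shrub-depth is described in~\cite{BBH}.

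The first section introduces the representation, the second describes the data structure and its operations, and the third proves the lower bounds.

\section{Preliminaries}\label{sec-prelim}

CMSO extends first-order logic by quantification over sets of elements and by atoms $|X|\equiv a \pmod b$. The free variables of our formulas stand for elements. An \emph{update rule} consists of a formula $\delta(x,\bar y)$ and a formula $\varphi_E(\bar x,\bar y)$ for each relation symbol $E$. To apply it with parameters $\bar a$, we evaluate all these formulas in the current structure, replace each $E$ by $\{\bar x:\varphi_E(\bar x,\bar a)\}$, and delete the elements that fail $\delta(x,\bar a)$. A rule may also ask that a new element, lying in no relation, be created beforehand and used as the first parameter.

For instance, any graph of the class can be loaded by linearly many updates with one auxiliary predicate. We mark the earlier neighbors of the next vertex, create a vertex adjacent to the marked ones, and clear the marks.

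Fix $q\ge2$ bounding the arities, the quantifier ranks and the numbers of free variables, and let $M\ge1$ be a common multiple of the moduli. From now on, all formulas obey these bounds. We work on a word RAM, and elements are passed as pointers.

Disjoint $s$-tuples $Y_1,\dots,Y_N$ of distinct elements form a \emph{symmetric family} if every permutation of the tuples, acting coordinatewise and fixing all other elements, is an automorphism. Part (a) of the next lemma is the pruning argument of~\cite{Lam,GH}.

\begin{lemma}\label{lem-clone}
For every $s$ there is a number $t(s)$ with the following property. Let $Y_1,\dots,Y_N$ be a symmetric family of $s$-tuples in $A'$, let $t(s)\le j\le N$, and let $A$ arise from $A'$ by deleting $Y_{j+1},\dots,Y_N$.
\begin{enumerate}
\item[(a)] If $M$ divides $N-j$, then $A$ and $A'$ satisfy the same formulas with parameters outside the family.
\item[(b)] If $A$ has a $(d,m)$-model, then so does $A'$. The same holds for narrow models.
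\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $t_q=2$ and $t_i=2^s(t_{i+1}+M)$, and take $t(s)\ge t_0$. Two numbers are \emph{$i$-close} if they are equal, or if they are both at least $t_i$ and congruent modulo $M$. We play the $q$-round Ehrenfeucht--Fra\"iss\'e game, treating elements as singleton sets. After $i$ rounds, the \emph{trace} of a member of the family says which of its coordinates lie in which chosen set. Duplicator copies the moves outside the family, and for each trace keeps the numbers of members in $A$ and $A'$ $i$-close.

A move divides the members of one trace into $2^s$ parts. If the two numbers are equal, Duplicator copies the division. Otherwise some part has at least $t_{i+1}$ members. Each other part is answered by a part of the least $(i+1)$-close size, which is below $t_{i+1}+M$. At least $t_{i+1}$ members remain, and they answer the large part. In particular, singletons are answered by singletons. At the end, corresponding sets have congruent sizes, and the members containing chosen elements are matched by their traces. By symmetry, the same atomic formulas hold on both sides.

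(b) Let $T$ be a model of $A$, and let $T_i$ be the union of the paths from the root to the elements of $Y_i$. It has at most $1+ds$ nodes. Put $k=q+m+1$. If $t(s)$ is large, the sunflower lemma and the pigeonhole principle give $k$ indices, say $1,\dots,k$, with two properties. Any two of $T_1,\dots,T_k$ intersect in the same tree $T_0$, and the coordinatewise maps between $Y_1,\dots,Y_k$ extend to color-preserving isomorphisms of these trees that fix $T_0$.

Build $T'$ from $T_0$ and the paths to the elements outside the family by attaching, for each $i\le N$, a new copy of $T_1-T_0$ with leaves $Y_i$. Consider a tuple of $A'$ that has $a$ coordinates outside the family and meets $b$ members, where $a+b\le q$. A path from the root of $T$ meets at most one of the sets $T_i-T_0$ with $i\le k$. So there are $b$ such sets avoided by the paths to the $a$ outside coordinates. Move the $b$ members to these indices. The resulting tuple of $A$ lies in the same relations as the original one, and its colors and levels in $T$ are those of the original in $T'$. Hence $T'$ is a model of $A'$.

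If $T$ is narrow, then $T_0$ is just the root, because a node of depth one in $T_0$ would have at least $k>m$ children. Then $T'$ is narrow too.
\end{proof}

We now describe the representation, adapting the terms cabinet and drawer from~\cite{DKT}. A \emph{shape} $S$ is an ordered rooted tree. Its root and inner nodes are \emph{cabinets}, and its other nodes are \emph{positions}. Every node counts as its own ancestor and descendant. For a cabinet $\nu$, a \emph{$\nu$-record} is an array with one entry for each child of $\nu$. The entry for a position is an element. The entry for a cabinet $\mu$ is a \emph{$\mu$-drawer}, that is, a nonempty set of $\mu$-records. A \emph{filing} of $S$ is a record for the root in which no element occurs twice. We say that an element lies in every record and drawer above it.

Each element of a filing has a position. The \emph{meet} of $x$ and $y$ is the cabinet of the lowest record containing both. The \emph{pattern} of a tuple consists of the positions of its coordinates and the meets of all their pairs. A \emph{table} assigns a set of patterns to each relation symbol, and so turns every filing of $S$ into a structure.

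For example, let the root have one child $\nu$, let $\nu$ have a position $c$ and a cabinet $\mu$ as children, and let $\mu$ have a single position $l$. If the table joins elements in positions $c$ and $l$ whose meet is $\nu$, then the structure is a star forest with one star for each $\nu$-record.

Fix a strictly increasing function $R$ whose values are multiples of $M$ and satisfy $R(s)\ge t(s)+q+m+4$. The \emph{size} $s(\nu)$ of a cabinet is the total weight of its children, where a position has weight $1$ and a cabinet $\mu$ has weight $R(s(\mu))\,s(\mu)$. The size of $S$ is that of its root, and it bounds the number of non-root nodes. A filing is \emph{full} if the number of records in each $\mu$-drawer is a multiple of $M$ and at least $R(s(\mu))$. A filing or record is \emph{minimal} if all these numbers equal $R(s(\mu))$. A minimal $\nu$-record contains exactly $s(\nu)$ elements.

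A pattern says which coordinates share a record. Hence two tuples with the same pattern in minimal filings of $S$ are related by an isomorphism of the filings, obtained by matching records from the top down. Moreover, any $q$ elements of a full filing lie in a minimal subfiling. So the same patterns of length at most $q$ occur in all full filings of $S$.

\begin{lemma}\label{lem-kernel}
Consider the structures that a fixed table defines on the full filings of $S$.
\begin{enumerate}
\item[(a)] The truth of a formula in these structures depends only on the pattern of the tuple substituted for its free variables.
\item[(b)] If one of them has a $(d,m)$-model, then all do. The same holds for narrow models.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a full filing and $K$ a minimal subfiling containing the given tuple. We pass from $X$ to $K$ by treating the drawers from the bottom up and deleting their surplus records, never one of $K$. When a $\mu$-drawer is treated, its records are already minimal, so they form a symmetric family of $s(\mu)$-tuples. Leave out of the family the at most $q$ records that meet the given tuple. At least $t(s(\mu))$ members are kept, and the number deleted is a multiple of $M$. By Lemma~\ref{lem-clone}(a), the formula has the same value on $X$ and $K$, and on $K$ this value depends only on the pattern.

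A model on $X$ restricts to one on $K$. Reversing the steps, Lemma~\ref{lem-clone}(b) extends a model from a minimal filing to any full filing.
\end{proof}

If $S$ has bounded size, we can therefore evaluate formulas and check for a model in constant time, by brute force on a minimal filing.

\section{Data structure}\label{sec-ds}

The structure $A$ is represented by a shape $S$, a table and a full filing. Between operations the size of $S$ is at most a constant $B$, given by Lemma~\ref{lem-bound} below. The filing is stored as follows.
\begin{itemize}
\item A record is an array, and a drawer is a doubly linked list of records together with its length.
\item Each element and each drawer points to the record of which it is an entry, and knows its index there.
\item The partition of the records into drawers is also kept in a union-find structure.
\end{itemize}
Records do not store their cabinets. We find the position of an element by climbing to the root and reading the indices on the way.

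Every drawer has at least two records, so there are $O(n)$ records. A discarded record remains in the union-find structure as a dummy, and we rebuild that structure whenever the dummies outnumber the records. By a \emph{step} we mean constant work together with at most one union-find operation. A step takes amortized time $O(\alpha(n))$~\cite{Tar}. All $\nu$-records can be visited from the top down in a number of steps proportional to their number, since no ancestor of $\nu$ has more records than $\nu$.

\subsection{Extraction of an element}

This auxiliary operation, analogous to path extraction in~\cite{DKT}, makes a given element $x$ an entry of the root record.

As long as it is not, $x$ lies in a record $Z$ of some $\mu$-drawer of the root record. If this drawer has exactly $R(s(\mu))$ records, we take out all of them and delete $\mu$ with its subtree. Otherwise we take out $Z$ and $M-1$ other records. For each record taken out, we append its entries to the root record, append copies of the subtrees at the children of $\mu$ to the root of $S$, and discard the record. The filing stays full. The new pattern of a tuple determines its old pattern, so the table can be translated.

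Each round moves $x$ one record higher and increases the size of $S$ by at most $MB$. Thus extraction takes $O(1)$ steps and increases the size by at most $MB^2$.

\subsection{Compression}\label{sec-compress}

Compression uses four transformations, each applied at a cabinet $\pi$ and performed in all $\pi$-records. Isomorphisms of subtrees of $S$ are required to preserve the order of children.
\begin{description}
\item[Merging.] Take two child cabinets of $\pi$ with isomorphic subtrees and identify them. In each $\pi$-record, unite the two drawers.
\item[Splitting.] Take a child cabinet $\mu$ of $\pi$ and a partition of its children into two nonempty sets. Replace $\mu$ by two cabinets with these sets of children. Each $\mu$-record is cut into two records, and each $\mu$-drawer becomes two drawers.
\item[Flattening.] Take a child cabinet $\mu$ of $\pi$ whose only child is a cabinet $\lambda$, and replace $\mu$ by $\lambda$. Each $\mu$-drawer is replaced by the union of the $\lambda$-drawers of its records.
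\item[Grouping.] Take $R(s)+M$ disjoint sequences of children of $\pi$, each of total weight $s\ge1$, whose subtrees are termwise isomorphic. Replace them by a new child cabinet $\mu$ that has one such sequence as its children. In each $\pi$-record, the entries of each sequence move into a new $\mu$-record, and these records form a new drawer.
\end{description}
Because the isomorphisms preserve order, records further down need no modification.

Each transformation strictly decreases $s(\pi)$. For splitting this is because $R$ is strictly increasing, and for grouping the decrease is $Ms$. The sizes of the other ancestors of $\pi$ decrease as well. Since $R$ is increasing, and sums of multiples of $M$ are multiples of $M$, the filing stays full.

In all four cases the old pattern of a tuple determines its new pattern. The transformation is \emph{valid} if tuples that get the same new pattern belong to the same relations. In that case the table translates to the new shape. Validity depends only on the shape and the table, and we call these \emph{reduced} if no transformation is valid.

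To \emph{compress}, we apply valid transformations as long as possible. The following lemma is proved in Section~\ref{sec-bound}.

\begin{lemma}\label{lem-bound}
There is a constant $B$, computable from $d$, $m$, $M$ and $R$, with the following property. If a shape and a table are reduced, and the structures they define on full filings have $(d,m)$-models, then the shape has size at most $B$.
\end{lemma}

To pay for compression we use the potential
\[
\Phi=\sum_{\nu} n_\nu\, s(\nu)^2,
\]
where $\nu$ ranges over the cabinets and $n_\nu$ is the number of $\nu$-records. The terms of $\pi$ and its ancestors decrease in every transformation. More precisely:
\begin{itemize}
\item Merging takes $O(n_\pi)$ steps and decreases $\Phi$ by at least $n_\pi$.
\item Splitting takes $O(n_\mu)$ steps. It replaces $s(\mu)^2$ by $s_1^2+s_2^2$, where $s_1+s_2=s(\mu)$, and so decreases $\Phi$ by at least $2n_\mu$.
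\item Flattening takes $O(n_\mu)$ steps and removes the term of $\mu$, which is at least $n_\mu$.
\item Grouping takes $O(n_\pi)$ steps. Put $N=R(s)+M$. As $s(\pi)\ge Ns$, the decrease for each $\pi$-record is at least
\[
s(\pi)^2-(s(\pi)-Ms)^2-Ns^2\ \ge\ s^2\bigl(M(N-M)+N(M-1)\bigr)\ \ge\ 1 .
\]
\end{itemize}
Hence, starting from a shape of bounded size, compression takes $O(1)$ steps plus a number proportional to the decrease of $\Phi$.

\subsection{Update}

A rule with parameters $\bar a$ is applied as follows.
\begin{enumerate}
\item If the rule creates an element, add it to the root record in a new position.
\item Extract all parameters.
\item Compute the new table and the set of positions to be deleted. If the resulting structure would have no $(d,m)$-model, report this, keep the old table, and delete only the created element, if any.
\item Delete the chosen positions.
\item Compress.
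\end{enumerate}

After the second point, the size of $S$ is at most $B'=B+1+qM(B+1)^2$. Each parameter is now an entry of the root record and the only element in its position. Therefore the pattern of $\bar x$ determines the pattern of $(\bar x,\bar a)$. By Lemma~\ref{lem-kernel}(a), each new relation is a union of patterns, and the elements failing $\delta$ are those in certain positions. All this is computed on a minimal filing. By Lemma~\ref{lem-kernel}(b), the existence of a model can be checked on a minimal filing of the resulting shape. So the third point takes constant time and does not touch the stored filing.

To delete a position, we visit the records of its parent and remove the entry. Non-root cabinets left without children are removed with their records and drawers. Sizes only decrease, so the filing stays full and $\Phi$ does not grow. The number of steps is proportional to the number of deleted elements, and we charge it to the updates that created them.

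The first two points increase only the term of the root in $\Phi$, by at most $B'^2$. Compression restores the bound $B$ by Lemma~\ref{lem-bound}. Since $\Phi$ starts at zero, an update takes $O(1)$ amortized steps, that is, amortized time $O(\alpha(n))$.

\subsection{Bounding the shape}\label{sec-bound}

It remains to justify the constant $B$. An arbitrary model may be unrelated to the filing, so we first find one that respects it. Let $K$ be a minimal filing of $S$.

\begin{lemma}\label{lem-inv}
If the structure on $K$ has a $(d,m)$-model, then it has one in which the color of $x$ depends only on the position of $x$, and $\ell(x,y)$ depends only on the pattern of $(x,y)$. The same holds for narrow models.
\end{lemma}

\begin{proof}
Let $h$ be the height of $S$. Take the filing $X$ in which every drawer has $N$ records, numbered $1,\dots,N$, where $N$ is a large multiple of $M$. An element of $X$ is given by its position and its \emph{address}, the sequence of at most $h$ numbers of the non-root records containing it. By Lemma~\ref{lem-kernel}(b), the structure on $X$ has a model of the required kind.

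For a set $J$ of $2h$ numbers, list the colors and mutual levels of the elements whose addresses use only $J$, renaming the numbers to $1,\dots,2h$ in increasing order. The number of possible lists does not depend on $N$. By Ramsey's theorem there is a large set $I$ all of whose $2h$-element subsets give the same list. Discard the $2h$ largest numbers of $I$, so that any $2h$ or fewer remaining numbers form an initial segment of such a subset. For elements with addresses in $I$, colors and levels now depend only on the positions and on the relative order of the numbers in the addresses.

Traverse the non-root records of $K$ in preorder, following the order of $S$ among the entries of each record, and give them increasing numbers from $I$. This embeds $K$ in $X$, and we restrict the model to $K$. All addresses are increasing, so colors depend only on positions. The relative order for a pair $(x,y)$ is determined by its pattern, with one exception. If $x$ and $y$ lie in different records of one drawer, it also matters which record comes first.

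In that case, let $u$ be the level when the record of $x$ comes first, and $u'$ the level otherwise. In four records of the drawer, in increasing order, choose elements $x_1,y_2,x_3,y_4$ in the positions of $x$ and $y$ alternately. Levels in a tree satisfy
\[
u'=\ell(x_3,y_2)\ge\min\{\ell(x_3,y_4),\ \ell(y_4,x_1),\ \ell(x_1,y_2)\}=u .
\]
By symmetry $u\ge u'$, so the order does not matter.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-bound}]
We may assume that $S$ has a position. Take the model on $K$ from Lemma~\ref{lem-inv}. The model determines the relations, so a transformation is valid whenever the new patterns determine the colors and levels. For $0\le i\le d$, write $x\sim_i y$ if $\ell(x,y)\ge i$. These are equivalence relations.

\medskip\noindent\emph{Blocks.}
Let $C$ be a class of $\sim_i$, and let $Z$ be the lowest record containing $C$. We claim that if $x\in C$, then $C$ contains every element $x'$ of $Z$ in the position of $x$. This is trivial if $x$ is an entry of $Z$. Otherwise $x$ lies in a record of some drawer of $Z$, and some $y\in C$ lies outside that record. Choose a record of this drawer containing none of $x,x',y$, and an element $x''$ in it in the position of $x$. The pairs $(x'',y)$ and $(x,y)$ have the same pattern, so $x''\sim_i y\sim_i x$. The pairs $(x',x'')$ and $(x,x'')$ also have the same pattern, so $x'\sim_i x''$. This proves the claim.

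Thus $C$ consists of all elements of $Z$ whose positions lie in some set $P$. The automorphisms of $K$ preserve patterns and act transitively on the records of each cabinet. So $P$ defines a class in every record of the cabinet of $Z$. We call $P$ an \emph{$i$-block} and this cabinet its \emph{anchor} $a(P)$. The $i$-blocks partition the positions, and
\begin{equation}\label{eq-level}
\ell(x,y)\ge i\iff
\begin{array}{l}
\text{the positions of $x$ and $y$ lie in one $i$-block $P$,}\\
\text{and the meet of $x$ and $y$ is a descendant of $a(P)$.}
\end{array}
\end{equation}
We regard blocks with different $i$ as distinct. They form a tree, in which the parent of an $(i+1)$-block is the $i$-block containing it. The anchor of a child is a descendant of the anchor of its parent. The only $0$-block is anchored at the root of $S$. The $d$-blocks are single positions, anchored at their parents.

\medskip\noindent\emph{Cabinets are blocks.}
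For a non-root cabinet $\mu$ with parent $\pi$, call a block \emph{$\mu$-maximal} if its anchor is a descendant of $\mu$ and the anchor of its parent is not. These blocks partition the positions under $\mu$. We prove, from the bottom of $S$ up, that there is only one such block $P_\mu$, and that its anchor is $\mu$.

By induction, the positions under any child of $\mu$ lie in one $\mu$-maximal block. So these blocks partition the children of $\mu$. If there are at least two, split $\mu$ into one of them and the rest. The only information lost is whether two elements from different parts had meet $\mu$ or $\pi$. Every block containing both their positions is anchored strictly above $\mu$, so by~\eqref{eq-level} this does not affect their level. The splitting is valid, a contradiction.

So $P_\mu$ is unique and contains all positions under $\mu$. Suppose that its anchor lies strictly below $\mu$. Then the only child of $\mu$ is a cabinet, and no block has anchor $\mu$. By~\eqref{eq-level}, the meets $\mu$ and $\pi$ give the same levels to elements under $\mu$. Flattening is valid, again a contradiction.

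It follows that a block $Q$ with anchor $\pi$ has two kinds of children: blocks with anchor $\pi$, and blocks $P_\mu$ with $\mu$ a child of $\pi$. (A child with a lower anchor $\mu$ is $\mu$-maximal. It cannot skip a cabinet $\mu'$ between $\pi$ and $\mu$, since it would then equal $P_{\mu'}$ and have anchor $\mu'$.) It also follows that $Q$ consists of all positions under some set of children of $\pi$. The \emph{weight} of $Q$ is the total weight of these children. The weight of $P_\mu$ is $s(\mu)$, and that of the $0$-block is the size of $S$.

\medskip\noindent\emph{Counting.}
We bound the weight of $i$-blocks by a constant $B_i$, starting with $B_d=1$. Let $Q$ be an $i$-block with anchor $\pi$, where $i<d$. The \emph{type} of a child $Q'$ of $Q$ records the following data, up to order-preserving isomorphism:
\begin{itemize}
\item the forest formed by the subtrees of $S$ that make up $Q'$, with the colors of its positions,
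\item the blocks descending from $Q'$, with their depths and anchors, where $a(Q')$ is denoted by a special symbol,
\item whether $a(Q')=\pi$.
\end{itemize}
The forest has at most $B_{i+1}$ nodes, so the number of types is bounded in terms of $B_{i+1}$, $d$ and $m$.

Suppose that two children of one type have anchors other than $\pi$, or that $R(s)+M$ children of one type and weight $s$ have anchor $\pi$. In the first case merge their anchors, and in the second group the corresponding sequences of children of $\pi$. Either way we obtain a cabinet $\mu$ whose records are exactly the $\sim_{i+1}$-classes of the chosen blocks.

Let $x$ lie in a $\mu$-record. As the types agree, the new position of $x$ determines its color. If $y$ lies in the same $\mu$-record, then by~\eqref{eq-level} the type and the new pattern determine $\ell(x,y)$. Otherwise $\ell(x,y)\le i$, and only $Q$ and its ancestors matter in~\eqref{eq-level}. The new position of $y$ tells which of them contain its old position, and the meet of $x$ and $y$ has not changed. Pairs with no element in a $\mu$-record keep their patterns. Hence the transformation is valid, a contradiction.

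Therefore $Q$ has fewer than $R(B_{i+1})+M$ children of each type. Each child contributes at most $R(B_{i+1})B_{i+1}$ to the weight of $Q$. This gives $B_i$, and we put $B=B_0$.
\end{proof}

\subsection{Dynamic model checking}

By Lemma~\ref{lem-kernel}(a), the answer to a query is a union of patterns, which we find in constant time on a minimal filing. To test a tuple, we climb from its elements to the root and read off its pattern in $O(1)$ steps.

To list the tuples of one pattern, we choose the records containing their coordinates, from the top down, in a bounded number of nested loops. Each loop runs through one drawer and skips fewer than $q$ records chosen earlier. Every drawer has more than $q$ records, so every partial choice can be completed and the delay is constant.

For counting, each record and each drawer stores how many tuples of its elements have each pattern of length at most $q$. The patterns are written in terms of array indices below that record or drawer. The numbers for a record are products of the numbers for its entries. For a drawer, a pattern divides the coordinates into groups that share a record. So the numbers for a union of two sets of records are sums of products, taken over all ways of distributing the groups between the two sets. Solving the same identities in order of increasing length gives the numbers after one record is taken out.

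Every drawer changed by our operations is a union of old drawers, or consists of visited records, or has lost at most $M$ records by extraction. Every changed record is visited. Hence the numbers can be recomputed from the bottom up with constant work per step. The count for a query is then read at the root. This completes the proof of Theorem~\ref{thm-main}.

Adding $c$ unary predicates to a graph multiplies the number of colors of a model by at most $2^c$. So we also have the upper bound in Theorem~\ref{thm-tri}(2).

\subsection{Cellular classes}

Suppose now that all represented structures have narrow $(2,m)$-models. We run the same algorithm, but allow grouping only when $\pi$ is the root and the sequences consist of positions. Then every non-root cabinet remains a child of the root.

Lemma~\ref{lem-bound} still holds for such shapes under this restriction. Indeed, the model from Lemma~\ref{lem-inv} is narrow, so the classes of $\sim_1$ have at most $m<R(1)$ elements. Thus a $1$-block has at most $m$ positions, each a child of its anchor. The proof therefore groups only $1$-blocks anchored at the root, and this is allowed.

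All drawers are now entries of the root record, so at most $B'$ of them exist at any time. We replace the union-find structure by a forest with a node for each drawer. Each record points to the node of the drawer in which it was created. When two drawers are united, the node of the younger becomes a child of the node of the older, which goes on to represent the union. (A forest of bounded depth is used for a similar purpose in~\cite{GMPPR}.)

Along a path towards a root of this forest, the drawers were created earlier and earlier and ceased to exist later and later. So they all existed at one moment, and the path has at most $B'$ nodes. Periodic rebuilding keeps the space linear. Every step thus takes amortized constant time, which proves Theorem~\ref{thm-tri}(1).

\section{Lower bounds}

\subsection{Classes that are not cellular}

A \emph{star system} of order $k$ is a graph with centers $c_i$ and leaves $l_{ij}$, for $1\le i,j\le k$, where $c_i$ is the \emph{own} center of $l_{ij}$. There are five kinds of pairs: two centers, a leaf and its own center, a leaf and another center, two leaves with the same own center, and two leaves with different own centers. We require that adjacency depend only on the kind, and that it differ for the second and third kind. Such graphs are familiar from the work of Balogh, Bollob\'as and Weinreich~\cite{BBW}. In our setting they come directly from compression.

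\begin{lemma}\label{lem-star}
A hereditary class $\mathcal C$ of bounded shrub-depth that is not cellular contains star systems of every order.
\end{lemma}

\begin{proof}
Suppose that $\mathcal C$ contains no star system of order $k$, and choose $R$ with $R(1)>k$. Represent $G\in\mathcal C$ by the shape in which every vertex has its own position at the root, and compress it as in Section~\ref{sec-compress}. The resulting shape has size at most $B$.

Suppose that a child $\nu$ of the root has a child cabinet $\mu$. If $\nu$ has other children, consider splitting $\mu$ off from them, and otherwise consider flattening. This transformation is not valid. So there are positions $p$ under $\mu$ and $p'$ under $\nu$ for which the adjacency with meet $\nu$ differs from the adjacency with meet at the root. Take $k$ different $\nu$-records. In each, choose a center in position $p'$, and $k$ leaves in position $p$ from distinct $\mu$-records that do not contain the center. These vertices induce a star system of order $k$, a contradiction.

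Thus all non-root cabinets are children of the root. Color the vertices by their positions, and take a node of depth one for each non-root record and for each vertex that is an entry of the root record. This is a narrow $(2,B)$-model of $G$. Hence $\mathcal C$ is cellular, a contradiction.
\end{proof}

In the \emph{Boolean union-find} problem we start with $n$ singleton sets. An operation either unites two sets given by their names, or asks whether a given element belongs to a named set. Extending the bound of Fredman and Saks~\cite{FS}, Kaplan, Shafrir and Tarjan~\cite{KST} proved that $O(n)$ such operations require $\Omega(n\alpha(n))$ probes in the cell-probe model with words of $O(\log n)$ bits.

By Lemma~\ref{lem-star} and the pigeonhole principle, $\mathcal C$ contains star systems of all orders with the same five adjacencies. Start with $n$ centers, marked by a unary predicate, each with one leaf. Leaves stand for elements and centers for sets. Membership is tested by one adjacency query. To unite the sets with centers $a$ and $b$, make $a$ the own center of all leaves of $b$, and recompute the adjacencies accordingly. This is a fixed first-order rule with parameters $a$ and $b$.

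The graph always remains an induced subgraph of a star system of order $n$, so it stays in $\mathcal C$. The initial graph depends only on $n$, so preprocessing it gives no advantage in the cell-probe model. This proves the lower bound in Theorem~\ref{thm-tri}(2).

\subsection{Classes of unbounded shrub-depth}

M\"ahlmann~\cite[Theorem~1.1]{Mah} proved that a hereditary class of unbounded shrub-depth contains, for every $t$, a graph of one of the following two kinds.
\begin{itemize}
\item A \emph{flipped half-graph} has vertices $a_1,\dots,a_t$ and $b_1,\dots,b_t$. Each side is a clique or an independent set. Either $a_ib_j$ is an edge exactly when $i\le j$, or exactly when $i>j$.
\item A \emph{flipped $3P_t$} has vertices $(i,j)$ with $1\le i\le3$ and $1\le j\le t$, and is given by a symmetric 0-1 matrix $F$. Distinct vertices $(i,j)$ and $(i',j')$ are adjacent if and only if exactly one of two conditions holds: $F_{jj'}=1$, or $i=i'$ and $|j-j'|=1$.
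\end{itemize}
As the class is hereditary, one of the kinds occurs for all $t$.

With a few unary predicates, a fixed first-order formula defines a path on $t$ vertices in these graphs. In a flipped half-graph, mark the two sides. The neighborhoods of the $a_i$ among the $b_j$ form a strict chain, which defines a linear order and its successor relation.

In a flipped $3P_t$, mark each vertex by its first coordinate. Given distinct $x=(1,j)$ and $x'=(1,j')$, choose a vertex $y=(2,j'')$ with the same neighbors marked $3$ as $x'$. Such a vertex exists, and rows $j'$ and $j''$ of $F$ are equal. So $xy$ is an edge if and only if $F_{jj'}=1$. Hence $|j-j'|=1$ if and only if exactly one of $xx'$ and $xy$ is an edge. Marking $j$ modulo $3$ orients the path.

The non-uniform Strong Exponential Time Hypothesis implies that for no $\gamma>0$ can the satisfiability of circuits with $k$ inputs and description length $L\ge k$ be decided in time $2^{(1-\gamma)k}L^{O(1)}$, even with advice depending on $k$ and $L$. We use only this consequence.

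Fix a one-tape Turing machine that is given a circuit and the values of its first $j$ inputs, tries all values of the other inputs, and accepts if it finds a satisfying assignment. It stays within $W=L^{O(1)}$ cells and halts within $2^{k-j}L^{O(1)}$ moves. Put $t=2^jW$ and divide the path into $2^j$ segments of length $W$. On the segments, write the initial configurations for all $2^j$ choices of the first $j$ inputs, encoding symbols and states by unary predicates. One move of all the machines at once is a fixed first-order rule. It has no parameters and changes only the unary predicates, so the graph stays in the class. After $2^{k-j}L^{O(1)}$ updates, the circuit is satisfiable if and only if some vertex carries the accepting state.

Suppose that a data structure for this rule and sentence has initialization time $O(n^c)$ and amortized time $O(n^{1-\varepsilon})$, where $c\ge2$ and $0<\varepsilon\le1$. Take $j=\lfloor k/(2c)\rfloor$, and supply the marked graph with its path as advice. Since $n\le3t$, satisfiability is decided in time
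\[
\bigl(2^{cj}+2^{k-j}\,2^{(1-\varepsilon)j}\bigr)L^{O(1)}\ \le\ 2^{(1-\varepsilon/(2c))k}L^{O(1)},
\]
contrary to the hypothesis. This proves Theorem~\ref{thm-tri}(3). If the class contains all paths, as does every class of unbounded tree-depth closed under subgraphs, then no advice is needed and the usual uniform hypothesis suffices.

Finally, the third case is separated from the other two without any hypothesis. On the defined path, a CMSO query can ask for the parity of the number of marked vertices before a given vertex. Under changes of single marks, this requires amortized time $\Omega(\log n/\log\log n)$ in the cell-probe model~\cite{FS}.

\begin{thebibliography}{99}

\bibitem{ACPS} S.~Arnborg, B.~Courcelle, A.~Proskurowski and D.~Seese, An algebraic theory of graph reduction, J.~ACM 40 (1993).

\bibitem{BBW} J.~Balogh, B.~Bollob\'as and D.~Weinreich, A jump to the Bell number for hereditary graph properties, J.~Combin. Theory Ser.~B 95 (2005).

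\bibitem{BBH} B.~Bodor, S.~Braunfeld and J.~E.~Hanson, Labelled growth rates of $\omega$-categorical structures and applications in choiceless set theory, arXiv:2509.12656.

\bibitem{Chen} J.~Chen, W.~Czerwi\'nski, Y.~Disser, A.~E.~Feldmann, D.~Hermelin, W.~Nadara, Ma.~Pilipczuk, Mi.~Pilipczuk, M.~Sorge, B.~Wr\'oblewski and A.~Zych-Pawlewicz, Efficient fully dynamic elimination forests with applications to detecting long paths and cycles, SODA 2021.

\bibitem{Cou} B.~Courcelle, The monadic second-order logic of graphs I: Recognizable sets of finite graphs, Inform. and Comput. 85 (1990).

\bibitem{DKT} Z.~Dvo\v{r}\'ak, M.~Kupec and V.~T\r{u}ma, Dynamic data structure for tree-depth decomposition, arXiv:1307.2863.

\bibitem{EGT} M.~Elberfeld, M.~Grohe and T.~Tantau, Where first-order and monadic second-order logic coincide, ACM Trans. Comput. Log. 17 (2016).

\bibitem{FS} M.~L.~Fredman and M.~E.~Saks, The cell probe complexity of dynamic data structures, STOC 1989.

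\bibitem{GH} J.~Gajarsk\'y and P.~Hlin\v{e}n\'y, Kernelizing MSO properties of trees of fixed height, and some consequences, Log. Methods Comput. Sci. 11 (2015).

\bibitem{GHNOO} R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek and P.~Ossona de Mendez, Shrub-depth: Capturing height of dense graphs, Log. Methods Comput. Sci. 15 (2019).

\bibitem{GMPPR} A.~Grez, F.~Mazowiecki, Mi.~Pilipczuk, G.~Puppis and C.~Riveros, The monitoring problem for timed automata, arXiv:2002.07049.

\bibitem{KST} H.~Kaplan, N.~Shafrir and R.~E.~Tarjan, Meldable heaps and Boolean union-find, STOC 2002.

\bibitem{Kor} T.~Korhonen, Dynamic treewidth in logarithmic time, FOCS 2025.

\bibitem{KS} T.~Korhonen and M.~Soko{\l}owski, Almost-linear time parameterized algorithm for rankwidth via dynamic rankwidth, arXiv:2402.12364.

\bibitem{Lac} A.~H.~Lachlan, $\aleph_0$-categorical tree-decomposable structures, J.~Symbolic Logic 57 (1992).

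\bibitem{Lam} M.~Lampis, Algorithmic meta-theorems for restrictions of treewidth, Algorithmica 64 (2012).

\bibitem{Mah} N.~M\"ahlmann, Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO, arXiv:2501.13903.

\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, Tree-depth, subgraph coloring and homomorphism bounds, European J.~Combin. 27 (2006).

\bibitem{SVZ} T.~Schwentick, N.~Vortmeier and T.~Zeume, Dynamic complexity under definable changes, arXiv:1701.02494.

\bibitem{Tar} R.~E.~Tarjan, Efficiency of a good but not linear set union algorithm, J.~ACM 22 (1975).

\end{thebibliography}
\end{document}
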